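# A short proof of the high-energy bound for wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann, Cadamuro and Lechner proved that, in a smooth scattering system, resolvent decay of order $|\lambda|^{-\beta}$ with $0<\beta<1$ makes $(W_\pm-P_1^{\rm ac}P_0^{\rm ac})(1+H_0^2)^{\beta/2}$ bounded. We prove their full theorem by integrating one elementary inequality over a sharp energy cutoff. The proof uses no stationary representation, singular integrals or double operator integrals, and it does not need their Hölder continuity hypothesis. We also show that the theorem fails for $\beta=1$.

## 1. The theorem

Let $X$ be a Banach space, continuously and densely embedded in a separable Hilbert space $\mathcal H$. Then $X\subset\mathcal H\subset X^*$, where $X^*$ is the conjugate dual. Scalar products and the pairing are linear in the second argument.

For a selfadjoint operator $H_j$, let $E_j$ be its spectral measure, $P_j$ the projection onto its absolutely continuous subspace, and $R_j(z)=(H_j-z)^{-1}$. The wave operators are
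$$W_\pm(H_1,H_0)=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_1}e^{-itH_0}P_0 .$$

We call $H_j$ **$X$-smooth** if $R_j$, as a function with values in $B(X,X^*)$, extends norm-continuously from each half-plane to an open set $U_j\subset\mathbb R$ of full measure. It has **order $\beta$** if
$$\|R_j(\lambda\pm i0)\|_{B(X,X^*)}=O(|\lambda|^{-\beta})\qquad(\lambda\in U_j,\ |\lambda|\to\infty).$$
The order is **strict** if, in addition, $\mathbb R\setminus U_j$ is bounded. These are the definitions of [1], except that [1] requires the extensions to be locally Hölder continuous.

**Theorem.** *Let $H_0,H_1$ be $X$-smooth selfadjoint operators with common domain $\mathcal D$. Assume that $H_1-H_0$ extends to an operator $V\in B(X^*,X)$ that factors through a Hilbert space $\mathcal K$:*
$$\langle u,Vv\rangle=\langle V_1u,V_0v\rangle_{\mathcal K}\quad(u,v\in\mathcal H),\qquad V_0,V_1\in B(X^*,\mathcal K).$$
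*Suppose that one of the $H_j$ has order $\beta\in(0,1)$, and put $f(\lambda)=(1+\lambda^2)^{\beta/2}$.*

*(a) The wave operators exist and are complete, and the operators*
$$(W_\pm(H_1,H_0)-P_1P_0)f(H_0),\qquad (W_\pm(H_0,H_1)-P_0P_1)f(H_1)$$
*are bounded.*

*(b) If the order is strict, then $(1-P_0)H_0$, $(1-P_1)H_1$ and $f(H_1)-f(H_0)$ are also bounded.*

In the language of [1], part (a) gives mutual $f_\beta$-boundedness, and (a) and (b) together give $H_0\sim_\beta H_1$.

### Previous work

With Hölder continuity assumed, this is the main result of Bostelmann, Cadamuro and Lechner [1, Theorem 4.9 with Proposition 4.8]. It grew out of their bound for one-dimensional Schrödinger operators [2]. To my knowledge, theirs is the only proof in the literature. It quotes the existence of the wave operators from Kato's theory and then uses three further tools:

1. A stationary representation of $W_\pm-1$ as a singular double integral, justified by a vector-valued Privalov–Korn theorem [1, Proposition 4.5, Lemma A.1].
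2. The $L^2$-boundedness of a weighted Hilbert transform, and of a second kernel for energies of opposite sign [1, Lemma C.1].
3. The Birman–Solomyak theory of double operator integrals, which bounds $f(H_1)-f(H_0)$ and is used to remove the energy cutoffs [1, Lemmas B.1 and 2.2].

### What is new

The proof below needs none of these three tools. Cook's formula and Kato's smoothing estimate naturally put half of the weight $f$ on each side of $W_\pm-1$. The difficulty is to put all of it on one side without losing anything in the exponent. We do this by writing the weight as an integral of sharp spectral cutoffs and proving one inequality, (5), for each cutoff. It treats low energies and both signs of the energy at once. The boundedness of $f(H_1)-f(H_0)$ in (b) then follows from (a) by algebra.

The new argument is in Sections 3 and 4. Section 2 is classical material, proved here so that no result of [1] and no theorem of smooth scattering theory is assumed. Section 5 is not part of the proof. It gives an extension to other weights and the counterexample for $\beta=1$.

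The only scattering theory we quote is the following elementary consequence of the definition [3, §XI.3]. If $W=W_\pm(H_1,H_0)$ and $W_\pm(H_0,H_1)$ both exist, then they are complete and adjoint to each other, and
$$W=P_1WP_0,\qquad E_1(\Delta)W=WE_0(\Delta)\quad\text{for all Borel sets }\Delta. \tag{1}$$

Throughout, $\|V\|$ is the norm of $V$ on $\mathcal H$.

## 2. Classical preliminaries

Say $H_0$ has order $\beta$. For $\lambda\in U_0$ with $|\lambda|$ large, $\|VR_0(\lambda\pm i0)\|_{B(X)}\le\frac12$. By the identity $R_1(z)(1+VR_0(z))=R_0(z)$ and the Neumann series, $R_1$ extends continuously to these points, with norm at most twice that of $R_0$. Add these points to $U_1$ and put $U=U_0\cap U_1$. Both operators then have order $\beta$ with respect to $U$, and $\mathbb R\setminus U$ is bounded in the strict case. From now on the roles of $H_0$ and $H_1$ are symmetric.

By Stone's formula, for $x,y\in X$ we have on $U$
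$$\langle y,E_j(d\lambda)x\rangle=\langle y,A_j(\lambda)x\rangle\,d\lambda,\qquad A_j(\lambda)=\frac{R_j(\lambda+i0)-R_j(\lambda-i0)}{2\pi i}.$$
Since $X$ is dense and $U$ has full measure, $P_j=E_j(U)$. The function $a_j(\lambda)=\|A_j(\lambda)\|_{B(X,X^*)}$ is continuous on $U$, and there are $\kappa,\Lambda>0$ such that
$$a_j(\lambda)\le\kappa|\lambda|^{-\beta}\qquad(\lambda\in U,\ |\lambda|>\Lambda,\ j=0,1). \tag{2}$$

The first lemma is Kato's smoothing estimate [4], in the spectral-density form found in [5, §3].

**Lemma 1.** *For $u\in P_j\mathcal H$,*
$$\int_{\mathbb R}\|V_je^{-itH_j}u\|^2\,dt\le2\pi\|V_j\|^2\int_Ua_j(\lambda)\,\langle u,E_j(d\lambda)u\rangle .$$

*Proof.* For $x\in X$ and compact $S\subset U$,
$$V_je^{-itH_j}E_j(S)x=\int_Se^{-it\lambda}V_jA_j(\lambda)x\,d\lambda .$$
The Cauchy–Schwarz inequality for the nonnegative form $A_j(\lambda)$ gives $\|A_j(\lambda)x\|_{X^*}^2\le a_j(\lambda)\langle x,A_j(\lambda)x\rangle$. Plancherel's theorem therefore proves the claim for the vector $E_j(S)x$. Now let $x\to u$ in $\mathcal H$ and then $S\uparrow U$, using Fatou's lemma each time. ∎

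Put $\Omega(t)=e^{itH_1}e^{-itH_0}$. Differentiating on $\mathcal D$ and extending by density gives Cook's formula
$$\langle\varphi,(\Omega(t)-\Omega(s))\psi\rangle=i\int_s^t\langle V_1e^{-i\tau H_1}\varphi,\,V_0e^{-i\tau H_0}\psi\rangle\,d\tau\qquad(\varphi,\psi\in\mathcal H). \tag{3}$$
This formula is also used in [1, §3], for trace-class perturbations.

The second lemma is a case of the existence theorem of Kato and Lavine [4, 6]. Its proof does not use (2).

**Lemma 2.** *The wave operators $W_\pm(H_1,H_0)$ and $W_\pm(H_0,H_1)$ exist.*

*Proof.* By symmetry it suffices to treat the first pair. Take intervals
$$I=[c-\delta,c+\delta]\subset J=[c-\eta,c+\eta]\subset U,\qquad 0<\delta<\eta,$$
and $\psi\in E_0(I)\mathcal H$. Such vectors span a dense subspace of $P_0\mathcal H$. By (3) and Lemma 1,
$$\|E_1(J)(\Omega(t)-\Omega(s))\psi\|^2\le C_J\int_s^t\|V_0e^{-i\tau H_0}\psi\|^2\,d\tau\qquad(s<t),$$
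and the integrand is in $L^1(\mathbb R)$. So $E_1(J)\Omega(t)\psi$ converges as $t\to\pm\infty$. It remains to show that
$$p(\psi):=\limsup_{|t|\to\infty}\|E_1(J^c)e^{-itH_0}\psi\|=0 .$$
The function $t\mapsto\|Ve^{-itH_0}\psi\|$ is Lipschitz and square integrable, so it tends to $0$. For $u\in\mathcal D$ the spectral theorem gives
$$\eta\|E_1(J^c)u\|\le\|E_1(J^c)(H_0-c)u\|+\|Vu\|.$$
Hence $\eta\,p(\psi)\le p((H_0-c)\psi)$. Iterating, $p(\psi)\le(\delta/\eta)^n\|\psi\|\to0$. ∎

## 3. Proof of part (a)

Fix a sign and write
$$W=W_\pm(H_1,H_0),\qquad Z=W-P_1P_0=P_1(W-1)P_0,\qquad F_j(r)=E_j(\{|\lambda|>r\}).$$
Take unit vectors $u_j\in\mathcal D\cap P_j\mathcal H$ and define $n_j(r)\ge0$ by
$$n_j(r)^2=\int_{|\lambda|>r}|\lambda|^{-\beta}\,\langle u_j,E_j(d\lambda)u_j\rangle .$$
By Fubini's theorem,
$$\int_0^\infty n_j(r)^2\,d(r^\beta)=1. \tag{4}$$

**The cutoff inequality.** With $M=2\pi\kappa\|V_0\|\|V_1\|$, we claim that
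$$\big|\langle u_1,(W-1)F_0(2r)u_0\rangle\big|\le M\,n_1(r)\,n_0(r)+\frac{\|V\|}{r}\qquad(r\ge\Lambda). \tag{5}$$

Put $F=F_0(2r)$ and $L=1-F_1(r)$. By (1), $LWF=0$, so
$$(W-1)F=F_1(r)(W-1)F-LF .$$
For the first term, use (3) with $\varphi=F_1(r)u_1$, $\psi=Fu_0$, $s=0$ and $t\to\pm\infty$. By Cauchy–Schwarz, Lemma 1 and (2), it contributes at most $Mn_1(r)n_0(r)$.

For the second term we use the argument of the Davis–Kahan $\sin\theta$ theorem [7]. The range of $L$ lies in $\mathcal D$, and $H_0FL=FL(H_1L)-FVL$. Therefore
$$2r\|FL\|\le\|H_0FL\|\le r\|FL\|+\|V\|.$$
Thus $\|LF\|=\|FL\|\le\|V\|/r$, which proves (5).

**Integration.** Put
$$g(\lambda)=\int_\Lambda^\infty\mathbf 1_{\{|\lambda|>2r\}}\,d(r^\beta)=\big(|\lambda/2|^\beta-\Lambda^\beta\big)_+ .$$
Since $u_0\in\mathcal D$, the spectral theorem gives $\int_\Lambda^\infty F_0(2r)u_0\,d(r^\beta)=g(H_0)u_0$. Integrate (5) against $d(r^\beta)$ over $(\Lambda,\infty)$. By Cauchy–Schwarz and (4),
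$$|\langle u_1,(W-1)g(H_0)u_0\rangle|\le M+\frac{\beta}{1-\beta}\Lambda^{\beta-1}\|V\| .$$
So $Zg(H_0)$ is bounded on $\mathcal D$. The function $f-2^\beta g$ is bounded and $\mathcal D$ is a core for $f(H_0)$, so $Zf(H_0)$ is bounded. Exchanging $H_0$ and $H_1$ shows that $Z^*f(H_1)$ is bounded too. ∎

## 4. Proof of part (b)

Now $\mathbb R\setminus U$ is bounded and $1-P_j=E_j(\mathbb R\setminus U)$. So $H_j(1-P_j)$ is bounded, which gives the first two assertions.

Let $T=f(H_1)-f(H_0)$, a symmetric operator on $\mathcal D$. The graph norms of $H_0$ and $H_1$ are equivalent and control $T$, so both operators $T(1-P_j)$ are bounded. For $u,v\in\mathcal D$,
$$\langle u,P_1TP_0v\rangle=\langle u,Zf(H_0)v\rangle-\langle Z^*f(H_1)u,v\rangle,$$
because the two terms containing $W$ cancel by (1). Hence $P_1TP_0$ is bounded, by (a). Every term on the right of
$$\langle u,Tv\rangle=\langle u,P_1TP_0v\rangle+\langle T(1-P_1)u,P_0v\rangle+\langle u,T(1-P_0)v\rangle$$
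is therefore at most $C\|u\|\|v\|$ in modulus. Since $\mathcal D$ is a core for both $f(H_j)$, these operators have the same domain and a bounded difference. This completes the proof of the theorem. ∎

## 5. Two complements

### Other weights

Let $w:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with
$$w(2r)\le Cw(r),\qquad\int_1^\infty\frac{dw(r)}r<\infty .$$
In place of the order hypothesis, assume that (2) holds with $1/w(|\lambda|)$ instead of $|\lambda|^{-\beta}$. Then $Z\,w(|H_0|)$ is bounded.

Indeed, $w(r)=O(r)$ at infinity, and Section 3 applies with $dw(r)$ instead of $d(r^\beta)$. The integral in (4) is then at most $1$, and $g(\lambda)=(w(|\lambda|/2)-w(\Lambda))_+$ satisfies $w(|\lambda|)\le C'(1+g(\lambda))$. This covers, for example, weights growing like $r/\log^2r$.

### The endpoint

The proof used $\beta<1$ to integrate $1/r$ against $d(r^\beta)$. This restriction cannot be removed.

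**Proposition.** *There are operators $H_0,H_1$ of strict order $1$ that satisfy all other hypotheses of the theorem, with Lipschitz continuous resolvents and $P_0=P_1=1$, such that $(W_\pm(H_1,H_0)-1)H_0$ is unbounded.*

*Proof.* We use the classical fact that triangular truncation of matrices is unbounded; see [8].

Let $h$ be multiplication by the variable on $L^2(1,2)$. Let $Y$ be the closure of $C_c^\infty(1,2)$ in the $L^2$-Sobolev norm of order $3$. Integration by parts gives $\|e^{-ith}\|_{B(Y,Y^*)}\le C(1+|t|)^{-3}$. Taking Laplace transforms, $\rho(z)=(h-z)^{-1}$ extends to a bounded Lipschitz function from each closed half-plane to $B(Y,Y^*)$. Since $h$ is bounded, $\|\rho(z)\|\le C/(1+|z|)$.

Set
$$\mathcal H=\ell^2(\mathbb N;L^2(1,2)),\qquad X=\ell^2(\mathbb N;Y),\qquad H_0=\bigoplus_{k\ge1}2^kh .$$
Then $R_0(z)=\bigoplus_k2^{-k}\rho(2^{-k}z)$ is Lipschitz in $B(X,X^*)$ on each closed half-plane, with norm at most $C/(1+|z|)$.

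Fix an $L^2$-normalized $e\in C_c^\infty(1,2)$ and let $e_k$ be its copy in the $k$-th summand. Put $B_{jk}=i/(j-k)$ for $j\ne k$ and $B_{kk}=0$. This Hermitian matrix is bounded on $\ell^2$ by Hilbert's inequality. Its upper triangular part $B^+$ is unbounded, because $N^{-1}\sum_{j<k\le N}(k-j)^{-1}\to\infty$. Define
$$V=\varepsilon\sum_{j,k}B_{jk}\langle e_k,\cdot\,\rangle e_j,\qquad H_1=H_0+V .$$
Then $V\in B(X^*,X)$ factors through $\ell^2$. For small $\varepsilon>0$, the Neumann series shows that $R_1$ is also Lipschitz with norm at most $C/(1+|z|)$. So $U=\mathbb R$ and $P_j=1$, and the wave operators exist by Lemma 2.

Let $Z=W_\pm(H_1,H_0)-1$ and suppose that $Q=ZH_0$ is bounded. By (1), $H_1Z=Q-V$ on $\mathcal D$, so $H_0Z=Q-V-VZ$ is bounded too. The entries $Q_{jk}=\langle e_j,Qe_k\rangle$ then satisfy
$$Q_{jk}=\langle H_0^{-1}e_j,(H_0Z)H_0e_k\rangle=O(2^{k-j}),$$
$$Q_{jk}-\varepsilon B_{jk}=\langle H_1e_j,QH_0^{-1}e_k\rangle=O(2^{j-k}).$$
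Use the first estimate for $j\ge k$ and the second for $j<k$. The matrix $(Q_{jk})-\varepsilon B^+$ has entries $O(2^{-|j-k|})$, so it is bounded on $\ell^2$. Hence $B^+$ is bounded, a contradiction. ∎
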